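# A complete criterion for anomaly cancellation and symmetric mass generation for Kähler-Dirac fermions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when reduced Kähler-Dirac fermions, in a representation $V$ of any compact Lie group, can be trivially gapped without breaking internal or spacetime symmetries. The answer depends only on the character $\det V$ and the parity of the dimension. In even dimensions $\det V$ must be trivial. In odd dimensions it must be the square of a character that is trivial on fermion parity. We show that the Dai-Freed anomaly vanishes in exactly these cases. When it vanishes, we give a local interaction and prove that it produces a symmetric gapped phase on all triangulations of bounded degree. When it does not, we prove that no local symmetric interaction can do so. In odd dimensions the Kähler-Dirac $U(1)$ symmetry has a global anomaly of order four, and four reduced fields can be gapped with the whole $U(1)$ intact. With unequal charges, two fields suffice.

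## I. Introduction

Butt, Catterall, Pradhan and Toga [1], building on [2], showed that the $U(1)$ symmetry of a massless Kähler-Dirac (KD) field has an anomaly proportional to the Euler characteristic. They found that in even dimensions its $Z_4$ subgroup is anomalous unless the number of reduced fields is a multiple of four. This is a necessary condition for symmetric mass generation, and they left its sufficiency open.

The count has since been recovered by gauging $Z_4$ on a triangulation [3] and by anomaly inflow [4], which was developed in [5,6]. Sigma model and lattice Hamiltonian arguments support the same count in every dimension [7,8]. The order of the crystalline anomaly of staggered fermions in $2+1$ dimensions was found in [9]. Anomaly cancellation is widely expected to be sufficient in general [10], and strong coupling expansions and simulations support this for particular models [11–13]. These analyses of KD and staggered fermions each concern a specific symmetry group.

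Here we settle the question for all groups and dimensions. Let $G$ be a compact Lie group with a central element $(-1)^F$ of order two. Let $V$ be an $N$-dimensional unitary representation on which $(-1)^F$ acts as $-1$, and write $\delta=\det V:G\to U(1)$.

**Theorem.** *For reduced KD fermions in the representation $V$, in Euclidean dimension $D\ge1$, the following are equivalent.*

*(a) The Dai-Freed anomaly vanishes.*

*(b) The character $\delta$ satisfies*

$$
\begin{cases}\delta=1, & D\text{ even},\\ \delta=\lambda^2\ \text{ for a character }\lambda\text{ of }G\text{ with }\lambda((-1)^F)=1, & D\text{ odd}.\end{cases}\tag{1}
$$

*(c) The lattice theory admits symmetric mass generation.*

Statements (a) and (c) are defined in section II, and both include reflections. Since $\delta((-1)^F)=(-1)^N$, condition (1) forces $N$ to be even. Table I lists examples. Its first row is the count of [1], which we prove necessary and sufficient in every dimension.

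| Symmetry and charges | $D$ even | $D$ odd |
|---|---|---|
| $Z_4$, unit charges | $N\equiv0 \bmod 4$ | $N\equiv0\bmod 4$ |
| $Z_{2k}$, unit charges | $N\equiv0\bmod 2k$ | $N\equiv 0\bmod\gcd(4,2k)$ |
| $U(1)$, odd charges $q_a$ | $\sum q_a=0$ | $\sum q_a\equiv0\bmod4$ |
| $SU(N)$ fundamental, $N$ even | always | always |
| $U(N)$ fundamental | never | never |

*Table I: When $N$ reduced fields are anomaly free and can be gapped.*

Several ingredients come from earlier work. Localizing an anomaly on the zeros of a mass term is the idea behind the Smith homomorphism [14]. In even dimensions our interaction is the standard one [11–13], and our lattice obstruction is the measure argument of [1–3]. The odd-dimensional obstruction extends the Kramers degeneracy of [15], and the odd-dimensional interaction uses a chain from the theory of Stiefel-Whitney classes [16].

Section II sets up the continuum and lattice theories. Section III derives a formula for the anomaly, and section IV proves that (a) and (b) are equivalent. Section V proves that (b) implies (c), using an estimate from the appendix. Section VI proves the converse, and section VII summarizes.

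## II. Kähler-Dirac fields with an internal symmetry

A reduced KD field on a manifold $M$ consists of Grassmann valued forms, with action

$$
S_0=\int_M[\Phi_-,K\Phi_+],\qquad K=d-d^\dagger .
$$

Here $\Phi_\pm$ are the eigenspaces of $\Gamma$, which equals $(-1)^p$ on $p$-forms. We put $\Phi_+$ in $V$ and $\Phi_-$ in $V^*$. The symmetry $e^{i\theta\Gamma}$ of [1] is the case $G=U(1)$ with unit charges.

### Continuum backgrounds

On $S=\Lambda^*\mathbb R^D$ define the real, mutually anticommuting matrices

$$
\gamma_0=\Gamma,\qquad \gamma_i=e_i\wedge+\,\iota_i,\qquad \hat\gamma_i=e_i\wedge-\,\iota_i .
$$

They satisfy $\gamma_\mu^2=1$ and $\hat\gamma_i^2=-1$. In flat space $K=\gamma_i\partial_i$, and the $\hat\gamma_i$ generate taste rotations.

Even products of unit vectors $\gamma(v)$ and $\hat\gamma(e)$ form a double cover $H_0$ of $S(O(D+1)\times O(D))$. The element $\gamma(e)\hat\gamma(e)=1-2\,e\wedge\iota_e$ is the ordinary reflection of forms. These elements generate a diagonal $O(D)\subset H_0$. We set $H=(H_0\times G)/Z_2$, identifying $-1$ with $(-1)^F$.

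A *background* is a closed Riemannian $(D+1)$-manifold $W$, a rank $D$ Euclidean taste bundle $E$, and a lift of the structure group of $(TW,E)$ to $H$. It carries a connection that induces the Levi-Civita connection on $TW$. Equivalently, $TW\oplus E$ is oriented, and there is a $G/Z_2$ bundle whose obstruction to lifting to $G$ equals the obstruction to lifting $(TW,E)$ to $H_0$.

The usual KD coupling is the case $TW=\mathbb R\oplus E$. The diagonal subgroup also shows that if $(W',E')$ is a background and $Y$ is any closed manifold, then $(Y\times W',\,TY\oplus E')$ is a background in a higher dimension.

Let $\mathcal D=\gamma^\mu\nabla_\mu$ act on the bundle associated with $S\otimes V$. The Dai-Freed anomaly [17] is

$$
\alpha(W)=e^{2\pi i\xi},\qquad \xi=\tfrac12\big(\eta(i\mathcal D)+\dim\ker\mathcal D\big).
$$

Statement (a) means that $\alpha=1$ on every background.

### Lattice models

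Let $X$ be a regular cell decomposition of a closed $D$-manifold, such as a triangulation or a hypercubic lattice. Write $\rho<\tau$ if $\rho$ is a proper face of $\tau$, and call two such cells adjacent. Adjacency defines a distance. The *degree* of $X$ is the largest number of cells adjacent to one cell. Put $\Gamma_\sigma=(-1)^{\dim\sigma}$.

Each cell carries $N$ Grassmann variables $\psi_\sigma$, in $V$ or $V^*$ according to $\Gamma_\sigma$. They change sign with the orientation of the cell. The free action is

$$
S_0=\sum_{\dim\tau=\dim\rho+1}[\tau:\rho]\,\psi_\tau\cdot\psi_\rho ,
$$

where $[\tau:\rho]$ is the incidence number. On a hypercubic lattice this is the reduced staggered action.

We also allow auxiliary fields on each cell. These may be commuting fields with values in a probability space, and an even number of Grassmann fields. The group $G$ acts continuously on them, with $(-1)^F$ acting as fermion parity. Isomorphisms of complexes also act on them, commuting with $G$. Both actions preserve the auxiliary measure.

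A *symmetric model* has a Boltzmann weight $\prod_\sigma B_\sigma$, which includes $e^{-S_0}$ and has two properties:

- Each $B_\sigma$ is a bounded, even, $G$-invariant function of the fields within a fixed distance of $\sigma$.
- Any isomorphism between the neighborhoods of $\sigma$ and $\sigma'$ carries $B_\sigma$ to $B_{\sigma'}$.

Yukawa models like those of [1] are included, by moving part of the scalar potential into $B_\sigma$.

The model is *trivially gapped* if:

- **(G1)** $Z(X)\neq0$ for every $X$.
- **(G2)** On $Y\times S^1_L$ with antiperiodic boundary conditions, $|Z|=e^{-E_0L}(1+o(1))$ as $L\to\infty$, for some $E_0$ depending on $Y$.
- **(G3)** Connected correlators of local operators decay exponentially, uniformly in $X$.

Condition (G2) expresses uniqueness of the ground state on every space $Y$. Statement (c) means that, for each $n_0$, some symmetric model is trivially gapped on all complexes of degree at most $n_0$.

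## III. The anomaly of Kähler-Dirac fields

Let $N$ be even. Then $\delta$ descends to $G/Z_2$ and defines a line bundle $\mathcal L$ with connection on $W$.

Choose a section $s$ of $E$ transverse to zero. Its zero set $C$ is a closed curve, oriented by the orientation of $TW\oplus E$. For even $D$, let $\Psi$ be the pullback by $s/|s|$ of Chern's transgression form [18], normalized so that $d\Psi=e(E)-[C]$ as currents. Every term of $\Psi$ contains a covariant derivative of $s/|s|$.

We will show that

$$
\alpha(W)=\begin{cases}\mathrm{Hol}_C(\mathcal L)\,\exp\Big(2\pi i\displaystyle\int_Wc_1(\mathcal L)\wedge\Psi\Big),&D\text{ even},\\[3mm] (-1)^{\int_Wc_1(\mathcal L)\,w_{D-1}(E)},&D\text{ odd}.\end{cases}\tag{2}
$$

For $W=M\times S^1$ with $U(1)$ holonomy $e^{i\theta}$, the first line is $e^{\pm iN\theta\chi(M)}$, the phase found in [1].

Call the right side of (2) $\beta(W)$. Every $G$ background is a $U(N)$ background, so we may take $G=U(N)$.

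**Bordism invariance.** Suppose $W=\partial\widehat W$, with all structures extended. The index density on $\widehat W$ vanishes for odd $D$. For even $D$ it is

$$
\pm\hat A(T\widehat W)\,\hat A(E)^{-1}\,e(E)\,\mathrm{ch}(V).
$$

Its part of degree $D+2$ is $\pm c_1(\mathcal L)\,e(E)$, and we fix orientations so that the sign is positive. The Atiyah-Patodi-Singer theorem [19] gives

$$
\alpha(\partial\widehat W)=\exp\Big(2\pi i\int_{\widehat W}c_1(\mathcal L)\wedge e(E)\Big),\tag{3}
$$

where the form $e(E)$ is zero for odd $D$.

The same equation holds for $\beta$. For odd $D$, $\beta$ is a characteristic number. For even $D$, extend $s$ over $\widehat W$ with zero surface $\Sigma$. Then $\mathrm{Hol}_C=\exp(2\pi i\int_\Sigma c_1)$, while Stokes' theorem gives

$$
\int_Wc_1\wedge\Psi=\int_{\widehat W}c_1\wedge e-\int_\Sigma c_1 .
$$

Hence $\alpha/\beta$ is a bordism invariant, multiplicative under disjoint union. In particular it does not depend on $s$, the metric or the connection. We evaluate it on two kinds of background and then show that these suffice.

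**Backgrounds with a nowhere vanishing section.** Write $E=E'\oplus\mathbb R$ and make the unit section $s$ parallel. Then $J=i\hat\gamma(s)$ is a Hermitian involution that anticommutes with $\mathcal D$. So $\eta=0$ and $\alpha=(-1)^{\mathrm{ind}}$, where the index is graded by $J$.

For even $D$ the index vanishes, because $W$ has odd dimension. Also $\beta=1$, because $C$ is empty and $\Psi=0$.

For odd $D$, $J$ is the chirality operator of $TW\oplus E'$. The density above, two dimensions lower, gives $\mathrm{ind}=\pm\int_Wc_1(\mathcal L)\,e(E')$. Since $e(E')$ reduces modulo two to $w_{D-1}(E)$, we again have $\alpha=\beta$.

**$SU(2)$ backgrounds.** Suppose the internal group reduces to $SU(2)$, with $V$ a sum of doublets. As $S$ is real, there is an antilinear map $j$ with $j^2=-1$ that commutes with $\mathcal D$. It anticommutes with $i\mathcal D$, so $\eta=0$, and it makes the kernel even dimensional. Thus $\alpha=1$. The bundle $\mathcal L$ and its connection are trivial, so $\beta=1$.

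**Reduction to these cases.** Define

$$
\nu(W)=\int_Ww_1(E)\,w_D(E)\in Z_2 .
$$

This counts, modulo two, the components of $C$ over which $E$ is not orientable.

Suppose $\nu=0$ and $C$ is not empty. Choose a connected oriented surface $\Sigma$ with boundary $C$. Since $\nu=0$, the bundle $E|_C$ extends to a bundle $E_\Sigma$ on $\Sigma$. Identify a tubular neighborhood of $C$ with the disk bundle of $E|_C$, using $s$. Attach the disk bundle of $E_\Sigma$ to $W\times[0,1]$ along this neighborhood in $W\times\{1\}$.

The attached handle has tangent bundle $T\Sigma\oplus E_\Sigma$, and we give it the taste bundle $E_\Sigma$. Since $T\Sigma$ is trivial, the diagonal $O(D)$ supplies an $H$ structure on the handle. On the attaching region we now have two $H$ structures. The isomorphisms between them form a bundle with connected fiber $U(N)$. This region retracts to $C$, so that bundle has a section and the structures glue.

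The new boundary consists of $W$, with the neighborhood of $C$ removed, and the sphere bundle of $E_\Sigma$. On it, $s$ extends by the tautological section without zeros. Therefore $\alpha/\beta=1$ whenever $\nu=0$.

It remains to find one $SU(2)$ background $W_*$ with $\nu=1$. Let $a$ and $b$ generate $H^1(RP^2;Z_2)$ and $H^1(S^1;Z_2)$, and let $\ell_x$ be the real line bundle with $w_1=x$.

- For $D=1$ take $RP^2$ with $E=\ell_a$. Then $\nu=\int a^2=1$.
- For $D=2$ take $RP^2\times S^1$ with $E=\ell_{a+b}\oplus\ell_b$. Then $\nu=\int a(a+b)b=1$.

In both cases $w_1(E)=w_1(W)$. In dimension at most three, every class in $H^2(W;Z_2)$ is $w_2$ of an $SO(3)$ bundle, so both are $SU(2)$ backgrounds. For larger $D$ take the product with $RP^{2k}$, which multiplies $\nu$ by $\chi(RP^{2k})=1$.

For any $W$, either $W$ or $W\sqcup W_*$ has $\nu=0$. Since $\alpha/\beta=1$ on $W_*$, this proves (2).

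## IV. Anomaly cancellation

Suppose (1) holds, so that $N$ is even. For even $D$, $\mathcal L$ is trivial with trivial connection. For odd $D$, $\lambda$ descends to $G/Z_2$, so $\mathcal L$ is the square of a line bundle and $c_1(\mathcal L)$ is even. In both cases (2) gives $\alpha=1$. We now show that $\alpha$ is nontrivial whenever (1) fails.

**Even $D$.** Take $W=RP^D\times S^1$ with $E=TRP^D$ and holonomy $g\in G$ around the circle. Here $\mathcal D=\Gamma\partial_t+K$ anticommutes with $\Gamma K$, so the nonzero modes of $K$ do not contribute to $\xi$.

The only harmonic form on $RP^D$ is the constant. On this mode an eigenvalue $e^{i\theta}$ of $g$ contributes $\pm(\tfrac12-\tfrac{\theta}{2\pi})$ modulo integers. Hence $\alpha=(-1)^N\delta(g)^{\mp1}$, which equals one for all $g$ only if $\delta=1$.

**Odd $D$.** For a closed surface $\Sigma$ take

$$
W=RP^{D-1}\times\Sigma,\qquad E=TRP^{D-1}\oplus\det T\Sigma .
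$$

For $D=1$ the group $H_0$ is $\mathrm{Pin}^+(2)$. We therefore need a $G/Z_2$ bundle on $\Sigma$ with obstruction $w_2(\Sigma)=\chi(\Sigma)\bmod 2$. For an even number of flavors, (2) becomes

$$
\alpha(W)=(-1)^{\int_\Sigma c_1(\mathcal L)}.\tag{4}
$$

Let $N$ be odd and let $\Sigma$ be the Klein bottle. One background is the trivial $G$ bundle. A second is its twist by $(-1)^F$ using a real line bundle $\ell$ with $w_1(\ell)^2\ne0$. Applying (4) to the rank $2N$ bundle $V\oplus(V\otimes\ell)$ gives $\alpha(V)\,\alpha(V\otimes\ell)=-1$. So one of the two backgrounds is anomalous.

Let $N$ be even. Consider the compact abelian group $A=G/[G,G]$. The squares of characters trivial on $(-1)^F$ form a subgroup of its discrete dual. The annihilator of this subgroup is

$$
\{x\in A:\ x^2=1\text{ or }x^2=(-1)^F\}.
$$

By Pontryagin duality, if (1) fails there is a $g\in G$ with $\delta(g)\neq1$ and

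$$
g^2=\big((-1)^F\big)^k\prod_{i=1}^h[u_i,v_i],\qquad k=1\text{ or }2 .
$$

Since $\delta(g)^2=1$, we have $\delta(g)=-1$.

Let $\Sigma$ have $k$ crosscaps and $h$ handles. Assign the holonomy $g$ to the first crosscap, $1$ to the second if there is one, and $u_i,v_i$ to the handles. This defines a flat $G/Z_2$ bundle with obstruction $k\equiv\chi(\Sigma)\bmod2$, as required.

The line bundle $\mathcal L$ has holonomy $-1$ on the torsion class of $H_1(\Sigma;\mathbb Z)$. So $c_1(\mathcal L)$ is the nonzero element of $H^2(\Sigma;\mathbb Z)=Z_2$, and (4) gives $\alpha=-1$. This proves that (a) and (b) are equivalent.

In particular, for unit charges the $U(1)$ anomaly in odd dimensions has order exactly four. The Euler characteristic cannot detect it. For $N=2$ it is also invisible when $TW=\mathbb R\oplus E$, since $c_1(\mathcal L)$ is then even. Section VI shows that it nevertheless obstructs a trivial gap.

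## V. Symmetric mass generation

Assume (1), and define

$$
m_\sigma=\psi^1_\sigma\cdots\psi^N_\sigma,\qquad\int d\psi_\sigma\, m_\sigma=1 .
$$

Since $N$ is even, $m_\sigma$ is bosonic and does not depend on the orientation of $\sigma$. It transforms by the character $\delta^{\Gamma_\sigma}$. If $\delta=1$ it is already an allowed interaction, and we set $\zeta_\sigma=1$ below.

Otherwise $D$ is odd and $m_\sigma$ has charge $\lambda^{2\Gamma_\sigma}$. We cancel this charge locally. For each pair $\rho<\tau$, attach to $\tau$ a scalar $z_{\rho\tau}\in U(1)$ with Haar measure, transforming as $z\to\lambda(g)z$. These are allowed auxiliary fields because $\lambda((-1)^F)=1$. Define

$$
\zeta_\sigma=\prod_{\tau>\sigma}z_{\sigma\tau}^{\,\Gamma_\sigma\Gamma_\tau}\ \prod_{\rho<\sigma}z_{\rho\sigma}^{-\Gamma_\rho\Gamma_\sigma}.\tag{5}
$$

The exponents are the coefficients of the Halperin-Toledo 1-chain [16].

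The boundary of a cell is a sphere and its link is a homology sphere. Their Euler characteristics give

$$
\sum_{\rho<\sigma}\Gamma_\rho=1-\Gamma_\sigma,\qquad\sum_{\tau>\sigma}\Gamma_\tau=(-1)^D-\Gamma_\sigma .
$$

The charge of $\zeta_\sigma$ in units of $\lambda$ is therefore $\Gamma_\sigma((-1)^D-1)=-2\Gamma_\sigma$. Thus $m_\sigma\zeta_\sigma$ is invariant. Each $z$ occurs in two of the $\zeta_\sigma$, with opposite exponents, so

$$
\prod_\sigma\zeta_\sigma=1.\tag{6}
$$

In either case we take

$$
S=S_0-\kappa\sum_\sigma m_\sigma\zeta_\sigma .\tag{7}
$$

This uses no ordering of vertices and no orientation, so it defines a symmetric model. For $N=4$ and $\delta=1$ it is the $SU(4)$ four-fermion model of [12,13].

Rescale $\psi\to\kappa^{-1/N}\psi$ and use $m_\sigma^2=0$ and (6). With $|X|$ the number of cells, we obtain

$$
Z=\kappa^{|X|}\,\omega\Big(\prod_\tau(1+u_\tau)\Big),\qquad \omega(O)=\int dz\prod_\sigma d\psi_\sigma\,(\zeta_\sigma^{-1}+m_\sigma)\;O,\tag{8}
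$$

where

$$
1+u_\tau=\exp\Big(-\kappa^{-2/N}\sum_\rho[\tau:\rho]\,\psi_\tau\cdot\psi_\rho\Big).
$$

For $O=\sum_If_I(z)\psi_I$, expanded in Grassmann monomials, set $\|O\|=\sum_I\sup|f_I|$. This norm is submultiplicative, and

$$
\|u_\tau\|\le(1+\kappa^{-2/N})^{Nn_0}-1 .
$$

The integral over $\psi_\sigma$ in (8) gives $1$ if a monomial contains no component of $\psi_\sigma$. It gives $\zeta_\sigma^{-1}$ if the monomial contains all of them, and zero otherwise. Three properties follow:

1. $\omega(1)=1$ and $|\omega(O)|\le\|O\|$.
2. $\omega$ vanishes on Grassmann odd functions.
3. $\omega(OO')=\omega(O)\omega(O')$ if the supports of $O$ and $O'$ are more than two steps apart.

In the third property, the support includes both cells of any $z$ that appears. The property holds because, after the Grassmann integration, the two factors depend on disjoint sets of the independent variables $z$.

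The appendix shows that these properties imply (G1)–(G3) once all $\|u_\tau\|$ lie below a threshold independent of $X$. Hence (7) is trivially gapped for $\kappa>\kappa_0(N,n_0)$, with a mass bounded below by a quantity that grows like $\log\kappa$. This proves that (b) implies (c).

The estimate uses only the range and norm of $u_\tau$. The phase is therefore stable under all sufficiently small local interactions, such as a kinetic term for $z$.

There is no symmetry breaking condensate. The total measure is invariant, since $\delta^{\chi(X)}=1$ in both cases of (1). Charged operators therefore have zero expectation value, and (G3) excludes long range order.

As an example, take two reduced fields with $U(1)$ charges $1$ and $3$ in odd $D$. A neutral bilinear must pair $\Phi_+$ with $\Phi_-$. Inversion acts on forms as $\Gamma$, so no such mass term is invariant. Yet $\delta$ has charge four, and (7) gaps the theory using scalars of charge two. In three dimensions this is symmetric mass generation with eight two-component Majorana fermions, half the number required with the $Z_4$ symmetry of [1].

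## VI. Exact anomalies for lattice fermions

We now suppose that (1) fails and consider an arbitrary symmetric model. The degree bound $n_0$ is taken large enough to admit the complexes used below.

**Even $D$.** A global transformation $g$ preserves the weight and multiplies the measure by $\delta(g)^{\mp\chi(X)}$. On any triangulation of $RP^D$ this gives $Z=\delta(g)Z$ for all $g$. Hence $Z=0$, contradicting (G1).

If $D$ is a multiple of four, reflections are not needed for this conclusion. The oriented manifolds $S^D$ and $CP^{D/2}$ have coprime Euler characteristics, so $Z$ vanishes on at least one of them.

**Odd $D$ and odd $N$.** Take $X=RP^{D-1}\times S^1_L$ with periodic boundary conditions. The reflection of the circle preserves the weight and acts on cochains by a signed permutation.

The determinant of this permutation equals the product of the determinants on real cohomology. That cohomology is $H^0\oplus H^1$, where the reflection acts as $+1$ and $-1$. So $Z=(-1)^NZ=0$, again contradicting (G1).

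**Odd $D$ and even $N$.** Here we show that the transfer matrix on $Y=RP^{D-1}$ has no simple nonzero eigenvalue. The argument does not assume reflection positivity.

On $Y\times S^1_L$, give each cell the time coordinate $t$ of its center, an integer or half-integer. Choose an integer $r$ such that each $B_\sigma$ involves only cells within time $r$ of $\sigma$. Put $L=n\ell$ with $\ell>2r$, and let $\phi_k$ denote the fields in the slab $|t-k\ell|\le r$.

Let $B(\phi_k)$ be the product of the factors centered at $t=k\ell$. Let $Q(\phi_k,\phi_{k+1})$ be the product of the factors centered strictly between $k\ell$ and $(k+1)\ell$, integrated over the fields between the two slabs. All cell measures are even, so $B$ and $Q$ are even.

On square integrable functions of the slab fields, define

$$
(Tf)(\phi)=\int d\phi'\,Q(\phi,\phi')B(\phi')f(\phi').
$$

The kernel is bounded, so $T$ is Hilbert-Schmidt. With antiperiodic boundary conditions and $n\geq2$,

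$$
Z=\mathrm{Tr}\,T^n=\sum_{\tau\ne0}d_\tau\tau^n,\tag{9}
$$

where $d_\tau$ is the algebraic multiplicity of the eigenvalue $\tau$.

The reflection $t\to-t$ acts on the slab fields as an involution $R$ that preserves $B$ and the measure. The reflection $t\to\ell-t$ gives $Q(\phi,\phi')=Q(R\phi',R\phi)$. Define the bilinear form

$$
(f,h)=\int d\phi\,B(\phi)\,f(R\phi)\,h(\phi).
$$

Changing variables by $R$ gives

$$
(h,f)=(-1)^{|f||h|}(f,h),\qquad(Tf,h)=(f,Th),\tag{10}
$$

where $|f|$ is the Grassmann parity.

The sum of $\Gamma_\sigma$ is $\chi(Y)=1$ over a slab and $-1$ over the region between two slabs. For any function $O$ of the slab fields, therefore,

$$
\int d\phi\,O(g\phi)=\delta(g)\int d\phi\,O(\phi),\qquad Q(g\phi,g\phi')=\delta(g)\,Q(\phi,\phi').
$$

It follows that $T$ commutes with $f\mapsto f\circ g$, and that

$$
(f\circ g,\,h\circ g)=\delta(g)\,(f,h).\tag{11}
$$

Suppose $\tau\neq0$ has $d_\tau=1$, with eigenvector $f$. Then $f$ has definite parity, and $f\circ g=\lambda(g)f$ for some character $\lambda$. The line through $f$ has an invariant complement on which $T-\tau$ is invertible. By (10), $f$ is orthogonal to this complement.

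If also $(f,f)=0$, then $f$ is orthogonal to everything. This forces $Bf=0$ and hence $Tf=0$, which is impossible. So $(f,f)\ne0$.

The first identity in (10) now shows that $f$ is even, so $\lambda((-1)^F)=1$. Equation (11) gives $\lambda^2=\delta$. This is condition (1), contrary to assumption.

Thus $d_\tau\ge2$ for every nonzero eigenvalue. If there is no such eigenvalue, then $Z=0$. Otherwise let $\tau_*$ be the spectral radius. By (9), $|Z|=O(\tau_*^n)$, and the average over $n$ of $|Z|^2/\tau_*^{2n}$ converges to

$$
\sum_{|\tau|=\tau_*}d_\tau^2\ \ge4 .
$$

Condition (G2) would make this limit zero or one. So (G2) fails, and the theorem is proved.

## VII. Summary

For reduced KD fermions with any compact symmetry group, in any dimension, cancellation of the Dai-Freed anomaly is necessary and sufficient for a trivially gapped symmetric lattice phase. Both are equivalent to condition (1) on $\det V$. For even $N$ the anomaly is given by (2), and odd $N$ is always anomalous.

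The requirement of four reduced fields is exact for the $Z_4$ symmetry of [1], but it changes with the group. Six fields with a $Z_6$ symmetry can be gapped in any dimension, although no bilinear mass is allowed. In odd dimensions the full $U(1)$ has an anomaly of order four, and it can be preserved in a gapped phase whenever the total charge is a multiple of four.

The theorem concerns the existence of the phase. It does not show that the transition to the massless phase is continuous. The weight built from (5) is complex, and we have not shown it to be reflection positive. We impose isomorphisms of cell complexes, including reflections, but not the one-link shifts of staggered fermions. When (1) fails, the proof excludes only a trivial gap, so symmetry breaking, gapless states and topological order are not distinguished.

## Appendix: Cluster expansion

Let each $u_\tau$ in (8) be supported within a fixed distance of $\tau$, with $\|u_\tau\|\le\varepsilon$. Choose $R_0$ so that $\omega$ factorizes over groups of the $u_\tau$ whose labels are more than $R_0$ apart. Let $\Delta$ bound the number of cells in a ball of radius $R_0$. It depends only on $R_0$ and $n_0$.

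A *polymer* is a set $P$ of cells connected by steps of length at most $R_0$. Two polymers are *compatible* if they are more than $R_0$ apart. Expanding (8) gives

$$
Z'\equiv\kappa^{-|X|}Z=\sum_{\text{compatible families}}\ \prod_Pv(P),\qquad v(P)=\omega\Big(\prod_{\tau\in P}u_\tau\Big),
$$

with $|v(P)|\le\varepsilon^{|P|}$.

At most $(e\Delta)^{n-1}$ polymers of size $n$ contain a given cell. If $\mu>0$ and $2e^{2+\mu}\Delta\varepsilon\le1$, then

$$
\sum_{P'\text{ incompatible with }P}|v(P')|\,e^{(1+\mu)|P'|}\le\Delta|P|\sum_{n\ge1}(e\Delta)^{n-1}(\varepsilon e^{1+\mu})^n\le|P| .
$$

Under this condition the theorem of Kotecký and Preiss [20] states that $Z'\neq0$ and that $\log Z'=\sum_{\mathcal C}\varphi(\mathcal C)$. The sum is over clusters, which are sets of polymers connected under incompatibility. Each $\varphi(\mathcal C)$ depends only on the weights of the polymers in $\mathcal C$, and

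$$
\sum_{\mathcal C\text{ incompatible with }P}|\varphi(\mathcal C)|\,e^{\mu\|\mathcal C\|}\le|P|,\qquad\|\mathcal C\|=\sum_{P'\in\mathcal C}|P'|.\tag{A1}
$$

This proves (G1).

For (G2), take $Y\times S^1_L$ with $L$ large. A cluster with $\|\mathcal C\|<L/4R_0$ does not wind around the circle. The antiperiodic sign can be removed from it by acting with $(-1)^F$ on one side of the seam, so its weight is the same as on $Y\times\mathbb R$. By translation invariance and (A1),

$$
\log Z'=cL+O(Le^{-\mu L/4R_0})
$$

for a constant $c$ depending on $Y$. This proves (G2).

For (G3), assume $\|u_\tau\|\le\varepsilon/3$. Let $O$ and $O'$ be local operators at distinct cells $x$ and $y$, within the range used to define $R_0$. Multiply $1+u_x$ by $1+sO$ and $1+u_y$ by $1+s'O'$, with $|s|\,\|O\|$ and $|s'|\,\|O'\|$ at most $\varepsilon/3$. The modified factors still obey the bound $\varepsilon$. Fermionic operators are allowed if $O$ is kept to the left of $O'$, since $\omega$ vanishes on odd functions.

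The connected correlator is $\partial_s\partial_{s'}\log Z'$ at $s=s'=0$. Only clusters containing both $x$ and $y$ contribute, and these have $\|\mathcal C\|\ge\mathrm{dist}(x,y)/R_0$. Cauchy's estimate and (A1) give

$$
|\langle OO'\rangle-\langle O\rangle\langle O'\rangle|\le\frac{9}{\varepsilon^2}\,\|O\|\,\|O'\|\;e^{-\mu\,\mathrm{dist}(x,y)/R_0}.
$$

Operators of larger fixed support are treated by attaching them to a single extra polymer label each, whose incompatibility range covers that support. This multiplies the number of neighbors of those two labels by a fixed factor, which is absorbed by shrinking the radii of $s$ and $s'$. Only the prefactor changes. This proves (G3).

For the action (7) we may take $\varepsilon=O(\kappa^{-2/N})$, so $\mu$ can be taken to grow as $(2/N)\log\kappa$.
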